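# A Short Proof of the Fast Rate for Conditional Brenier Maps and the Optimal Transport Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fast-rate theorem of Al-Jarrah, Hosseini, Jin, Martino and Taghvaei [1] for empirical conditional Brenier maps, and we deduce their filtering bounds from it. The proof covers unbounded potentials and misspecified classes, and it retains the exact power of $\log N$. Pulling the target sample back through the true map splits the semidual loss into a centered linear term and a nonnegative term. Both are then controlled on a finite net by elementary estimates. The Poincaré inequality for the target conditionals and the regularity of the true potential, both assumed in [1], turn out to be unnecessary.

**Key words.** Nonlinear filtering, conditional optimal transport, oracle inequalities.

**MSC codes.** 60G35, 49Q22, 62G05.

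## 1. Introduction

This article simplifies the statistical analysis of the optimal transport filter (OTF) of [2].

Consider a hidden chain $U_t\sim a(\cdot\mid U_{t-1})$ observed through $Y_t\sim h(\cdot\mid U_t)$. Its posteriors satisfy $\pi^t=\mathcal B_{Y_t}\mathcal A\pi^{t-1}$, where $\mathcal A$ applies the kernel $a$ and $\mathcal B_y$ applies Bayes' rule. The OTF replaces $\mathcal B_y$ with a push-forward by $\nabla_u\widehat\phi(y,\cdot)$, where the potential $\widehat\phi$ is fitted to $N$ simulated samples.

The central theorem of [1] bounds the mean squared error of this map by an approximation bias plus a term of order $(\log N/N)^{2/(2+\gamma)}$. Here $\gamma$ is the entropy exponent of the model class. The filtering bounds follow by summing one-step errors.

### 1.1. Summary of contributions

(i) ***A short proof of the fast rate.*** We prove the theorem of [1, §2.3.2] as Theorem 2.4. The only empirical process tool that we quote is Dudley's bound with symmetrization, which [1] already needs for its slow rate.

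(ii) ***Fewer hypotheses.*** We assume nothing about the derivatives of the true map, and no Poincaré inequality for the target conditionals. The class must be convex only if $\gamma=0$. The range of $\gamma$ grows from $[0,1)$ to $[0,2)$.

(iii) ***Filtering bounds.*** Theorem 3.2 recovers the approximate and exact filtering error bounds of [1, §3.2] under these weaker hypotheses.

### 1.2. Literature survey

Semidual estimators of Brenier maps were analyzed by Hütter and Rigollet [9], and for general classes in [5, 6, 7]. Divol, Niles-Weed and Pooladian [7] allow nonconvex classes and every $\gamma$. Their results are unconditional, assume a smooth true potential, and hold up to logarithmic factors.

The only proof of the conditional theorem that we know is the one in [1], which follows [5, 7]. It localizes the estimator by convex interpolation and separates the empirical process into three conditionally centered parts. One variance estimate requires differentiating the conjugate potentials and the true map in $y$. Each part then needs its own entropy estimates, a chaining bound in two norms, and a Talagrand-type tail bound. Our proof uses none of these steps.

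Several of our ingredients are borrowed.

- Lemma A.1, which we reprove, consists of the pointwise estimates behind the stability and conjugation lemmas of [1, 7, 9]. Writing the target sample as the image of a second source sample also appears in [7].
- Treating a net by an exponential moment with a quadratic offset, and chaining only below the scale of the net, is the method of [3, 12]. Our finite-dimensional estimate parallels the calculation for linear classes in [12].
- Taking the best element of each cell is a population version of a device in [14].
- Mendelson [13] stressed that the nonnegative part of a loss needs only a lower-tail estimate.
- Kuchibhotla and Patra [10] showed, for least squares, that finitely many moments suffice under polynomial sup-norm entropy.

Our contribution is to bring these tools to bear through the splitting (2.3), in such a way that Poincaré inequalities are applied only to functions built from the model class.

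### 1.3. Notation

We write $\langle x\rangle=1+|x|$ and $\mu f=\int f\,d\mu$. The symbol $\nabla$ denotes the gradient in the state variable, and $\|\cdot\|_\eta$ is the $L^2(\eta)$ norm. For a weight $w$, let $\|f\|_w=\sup|f|w$. We denote by $\mathcal N(s)$ the number of $\|\cdot\|_w$-balls of radius $s$ needed to cover the model class $\mathcal F$. The constant $c$ is universal and $c_\gamma$ depends only on $\gamma$.

### 1.4. Outline of the article

Section 2 states the results for conditional OT and explains the argument. Section 3 treats the filter and Section 4 concludes. Appendices A and B contain the proofs. Appendix C, which the proofs do not use, justifies two points in the formulation of the theorem.

## 2. Error analysis for conditional OT

### 2.1. Problem setup

Let $\mathcal Y\subseteq\mathbb R^m$ be open and star-shaped about the origin. Potentials are functions on $\mathcal Y\times\mathbb R^n$, and
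$$\phi^*(y,u)=\sup_{z\in\mathbb R^n}\{z\cdot u-\phi(y,z)\}.$$
These conventions are implicit in the proofs of [1], which integrate along the segment $[0,y]$ and invert $\nabla\phi(y,\cdot)$.

Let $\nu$ be a probability measure on $\mathcal Y\times\mathbb R^n$ and let $\eta=\nu_{\mathcal Y}\otimes\eta_{\mathcal U}$. Suppose that both have finite second moments in the state variable and that $\eta_{\mathcal U}$ has a density. The conditional Brenier map $T=\nabla\phi^\dagger$ satisfies $T(y,\cdot)\#\eta_{\mathcal U}=\nu(\cdot\mid y)$ for $\nu_{\mathcal Y}$-a.e. $y$; see [4, 8].

Given independent samples $(y_i,u_i)\sim\nu$ and $v_i\sim\eta_{\mathcal U}$, let $\widehat\phi$ be any measurable minimizer over $\mathcal F$ of
$$\frac1N\sum_{i=1}^N\big[\phi(y_i,v_i)+\phi^*(y_i,u_i)\big].$$
The error and the bias are
$$r(\phi)=\|\nabla\phi-T\|_\eta^2,\qquad r_*=\inf_{\phi\in\mathcal F}r(\phi).$$

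### 2.2. Statement of main results and overview of proofs

#### 2.2.1. Slow rate

Fix $q_{\mathcal Y},q_{\mathcal U}>0$ and $\tilde q\ge0$, and define
$$w=\langle y\rangle^{-q_{\mathcal Y}}\langle u\rangle^{-q_{\mathcal U}},\qquad w_*=\langle y\rangle^{-q_{\mathcal Y}-(1+\tilde q)q_{\mathcal U}}\langle u\rangle^{-q_{\mathcal U}}.$$
The following conditions are those of [1, §2.3.1], with a wider range for $\gamma$.

**Assumption 2.1.** For all $\phi\in\mathcal F$:

1. $\|\phi\|_w\le R$, where $R\ge1$.
2. $\|\nabla_{yu}\phi\|\le L\langle y\rangle^{\tilde q}$, and $\nu_{\mathcal Y}\langle\cdot\rangle^{1+\tilde q}<\infty$.
3. $\kappa:=\eta(w^{-2})+\nu(w_*^{-2})<\infty$.
4. $\phi(y,\cdot)$ is $\alpha$-strongly convex and $\beta$-smooth for $\nu_{\mathcal Y}$-a.e. $y$, where $0<\alpha\le\beta$.
5. $\log\mathcal N(s)\le H(s):=C_{\mathcal F}\,s^{-\gamma}\log(1+1/s)$ for $0<s\le1$, where $C_{\mathcal F}\ge1$ and $\gamma\in[0,2)$.
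6. $\nu_{\mathcal Y}|\nabla\phi(\cdot,0)|\le K$.

If condition 5 is known only for $s\le s_0$, monotonicity extends it to $(0,1]$ once $C_{\mathcal F}$ is multiplied by $H(s_0)/H(1)$. We set
$$K_0=K+L\big(1+\nu_{\mathcal Y}\langle\cdot\rangle^{1+\tilde q}\big),\qquad A=1+(1+K_0)/\alpha .$$

**Proposition 2.2.** *Under Assumption 2.1,*
$$\mathbb E\,r(\widehat\phi)\le\frac\beta\alpha\,r_*+c_\gamma\,\beta A^{q_{\mathcal U}}R\sqrt{\frac{\kappa C_{\mathcal F}}N}.\tag{2.1}$$

This is the slow rate of [1], with the prefactor $A^{q_{\mathcal U}}$ in place of the $K_0^{q_{\mathcal U}}/\alpha$ printed there.

#### 2.2.2. Fast rate

**Assumption 2.3.**

1. For all $f$ in $H^1(\eta_{\mathcal U})$ and $H^1(\nu_{\mathcal Y})$ respectively,
$$\operatorname{Var}_{\eta_{\mathcal U}}f\le C_{\mathcal U}\int|\nabla f|^2d\eta_{\mathcal U},\qquad \operatorname{Var}_{\nu_{\mathcal Y}}f\le C_{\mathcal Y}\int|\nabla_yf|^2\langle y\rangle^{-2\tilde q}d\nu_{\mathcal Y}.$$
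2. If $\gamma=0$, then $\mathcal F$ is convex.

**Theorem 2.4.** *Under Assumptions 2.1 and 2.3, for every $N\ge1$,*
$$\mathbb E\,r(\widehat\phi)\le\frac{6\beta}\alpha\,r_*+C_{\rm est}\left[\Big(\frac{C_{\mathcal F}\log N}N\Big)^{\frac2{2+\gamma}}\vee\frac{C_{\mathcal F}}N\right].\tag{2.2}$$
*The constant $C_{\rm est}$ depends only on $C_{\mathcal U},C_{\mathcal Y},\alpha,\beta,L,R,K_0,\gamma$, the exponents of the weights, and $\kappa$.*

**Remark 2.5.** On two points the statement in [1] and its proof differ, and we follow the proof.

- The strengthened Poincaré inequality carries the weight $\langle y\rangle^{-2\tilde q}$ where it is used in [1], although the notation section there suggests $\langle y\rangle^{-\tilde q}$.
- Moments of the weights enter the constant in the last step of the proof in [1], although they are absent from its list of parameters. We record them through $\kappa$.

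Appendix C shows that the other reading is false in both cases. We do not track the size of $C_{\rm est}$.

The proof starts from a change of variables. Let $P=\nu_{\mathcal Y}\otimes\eta_{\mathcal U}\otimes\eta_{\mathcal U}$ be the law of $(y,v,v')$, and put $u=T(y,v')$. Then $(y,v,u)$ has the law of one training sample. We may therefore assume that the data come from $N$ independent draws from $P$, with empirical measure $P_N$. Define
$$\Delta f=f(y,v)-f(y,v'),\qquad \Gamma_\phi=\phi(y,v')+\phi^*(y,u)-v'\cdot u .$$
Since $v'\cdot u$ does not involve $\phi$, the estimator minimizes $P_N\ell_\phi$, where
$$\ell_\phi:=\phi(y,v)+\phi^*(y,u)-v'\cdot u=\Delta\phi+\Gamma_\phi.\tag{2.3}$$

The term $\Delta\phi$ is linear in $\phi$ and has mean zero given $y$, so no conditional means need to be estimated. The Fenchel–Young gap $\Gamma_\phi$ is nonnegative and comparable to the squared error of the map. We round $\widehat\phi$ to a finite net and bound the fluctuations of both terms by a small multiple of $\mathbb E\,r(\widehat\phi)$, plus terms of the size allowed in (2.2). The small multiple is absorbed into the left-hand side.

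## 3. Error analysis for OTF

### 3.1. Problem setup

We use the idealized filter of [1, §3.1]. Write $\mathcal T_y=\mathcal B_y\mathcal A$ and start from $\widehat\pi^0=\pi^0$.

At step $t$ the reference is $\widehat\eta^t_{\mathcal U}=\mathcal A\widehat\pi^{t-1}$ and the target is $\widehat\nu^t=h(y\mid u)\widehat\eta^t_{\mathcal U}$. As in [1], their conditional Brenier map $T_t$ is taken to satisfy $T_t(y,\cdot)\#\widehat\eta^t_{\mathcal U}=\mathcal T_y\widehat\pi^{t-1}$. We fit $\widehat\phi_t$ to $N$ fresh samples and set
$$\widehat\pi^t=\nabla\widehat\phi_t(Y_t,\cdot)\#\widehat\eta^t_{\mathcal U},\qquad \pi^t=\mathcal T_{Y_t}\pi^{t-1}.$$

Given the earlier observations and training samples, $Y_t$ is independent of the $t$-th training sample. For a divergence $D$, let $d_t=\mathbb E\,D(\pi^t,\widehat\pi^t)$. This is the *exact* mean filtering error if each $Y_\tau$ has its true conditional law $\nu^\tau_{\mathcal Y}$, the $y$-marginal of $h(y\mid u)\mathcal A\pi^{\tau-1}$. It is the *approximate* mean filtering error if that law is replaced by $\widehat\nu^\tau_{\mathcal Y}$.

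### 3.2. Statement of main results and overview of proofs

We state the stability hypotheses in the form in which [1] uses them.

**Assumption 3.1.** The divergence $D$ obeys the triangle inequality, and $D(S\#\mu,S'\#\mu)\le C_D\|S-S'\|_{L^2(\mu)}$ whenever $\mu$ has a finite second moment. For some $\lambda\in(0,1)$, all $k\ge0$, all observations and all $\mu,\mu'$,
$$D(\mathcal T_{y_k}\cdots\mathcal T_{y_1}\mu,\ \mathcal T_{y_k}\cdots\mathcal T_{y_1}\mu')\le C_{\rm stab}(1-\lambda)^kD(\mu,\mu').$$

**Theorem 3.2.** *Suppose that Assumption 3.1 holds and that the hypotheses of Theorem 2.4 hold at each step $\tau\le t$. Let $e_t^2$ be the maximum over $\tau\le t$ of the expected right-hand side of (2.2) at step $\tau$. Put $C_0=C_DC_{\rm stab}$.*

1. *The approximate error is at most $C_0e_t/\lambda$.*
2. *If the transition density satisfies $\sqrt{c_0}\le a\le1/\sqrt{c_0}$, the exact error is at most $C_0e_t/(c_0\lambda)$.*
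3. *Suppose that $T_\tau$ and $\nabla\widehat\phi_\tau$ are $L_{\mathcal Y}$-Lipschitz in $y$, and that $W_1(\nu^\tau_{\mathcal Y},\widehat\nu^\tau_{\mathcal Y})\le C_D'D(\pi^{\tau-1},\widehat\pi^{\tau-1})$. Then the exact error is at most*
$$C_0e_t\sum_{k=0}^{t-1}\varrho^k,\qquad \varrho=1-\lambda+2L_{\mathcal Y}C_D'C_0 .$$

*The same statements hold with Proposition 2.2 and (2.1) in place of Theorem 2.4 and (2.2).*

With $C_{\rm stab}=1/c_0$, as in [1], part 2 gives the constant $C_DC_{\rm stab}^2/\lambda$ found there. For $\varrho\ne1$, the sum in part 3 is at most $\max(1,\varrho^t)/|1-\varrho|$, which implies the corresponding bound of [1]. The square root in our definition of $e_t$ agrees with the introduction and the proofs of [1]; its displayed definition omits it.

The proof is the telescoping argument of [1], with a one-step recursion in place of Gronwall's lemma.

### 3.3. An example application

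Let $U_t=a_0(U_{t-1})+V_t$ and $Y_t=h_0(U_t)+V_t'$, where $a_0$ and $h_0$ are Lipschitz. Suppose that $\pi^0$ and the independent noises satisfy Poincaré inequalities. Such inequalities survive Lipschitz push-forwards and convolutions. Hence Assumption 2.3(1) holds at each step with $\tilde q=0$, with constants that may grow in $t$.

This was observed in [1, §3.3], where $h_0$ must also have a Lipschitz inverse in order to control the conditionals. Theorem 2.4 removes that requirement, so partial observations are no longer excluded.

## 4. Conclusion

The fast rate for conditional Brenier maps follows from the splitting (2.3), two moment estimates under the product measure $\eta$, and a bound for finite families. Apart from its marginal $\nu_{\mathcal Y}$, the target enters only through the bias and the moment $\kappa$. As in [1], the filtering bounds require fresh samples at every step and do not cover interacting particle implementations.

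## Appendix A. Proofs for Section 2

Write $Z=P-P_N$. The letter $C$ denotes constants with the dependence allowed for $C_{\rm est}$. Since $\nabla\phi$ is continuous in $y$, Assumption 2.1(4) holds at every $y\in\mathcal Y$ in the support of $\nu_{\mathcal Y}$. Pointwise statements below refer to such $y$.

### A.1. Preliminary estimates

**Lemma A.1.** *Under Assumption 2.1, for $\phi,\psi\in\mathcal F$:*

(a) $\frac1{2\beta}|\nabla\phi(y,v')-u|^2\le\Gamma_\phi\le\frac1{2\alpha}|\nabla\phi(y,v')-u|^2$;

(b) $|\nabla\phi(y,0)|\le K_0\langle y\rangle^{1+\tilde q}$;

(c) $|\ell_\phi-\ell_\psi|\le G\,\|\phi-\psi\|_w$, *where* $G=w(y,v)^{-1}+A^{q_{\mathcal U}}w_*(y,u)^{-1}$.

*Proof.* (a) We have $\Gamma_\phi=\sup_z\{z\cdot u-[\phi(y,v'+z)-\phi(y,v')]\}$. The bracket lies between $z\cdot\nabla\phi(y,v')+\frac\alpha2|z|^2$ and $z\cdot\nabla\phi(y,v')+\frac\beta2|z|^2$. Maximize the two resulting quadratics.

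(b) Integrating the mixed derivative from $y'$ to $0$ and then to $y$ gives
$$|\nabla\phi(y,0)|\le|\nabla\phi(y',0)|+L\langle y'\rangle^{1+\tilde q}+L\langle y\rangle^{1+\tilde q}.$$
Average over $y'\sim\nu_{\mathcal Y}$.

(c) The point $z$ attaining $\phi^*(y,u)$ solves $\nabla\phi(y,z)=u$. Strong convexity gives $\alpha|z|\le|u|+|\nabla\phi(y,0)|$, so $\langle z\rangle\le A\langle y\rangle^{1+\tilde q}\langle u\rangle$ by (b). Hence
$$(\phi^*-\psi^*)(y,u)\le(\psi-\phi)(y,z)\le A^{q_{\mathcal U}}w_*(y,u)^{-1}\|\phi-\psi\|_w.$$
Exchange $\phi$ and $\psi$, and use (2.3). ∎

**Lemma A.2.** *Under Assumptions 2.1 and 2.3(1), each moment of $\eta$ is bounded in terms of its order and the parameters of $C_{\rm est}$. Moreover, there is a constant $B$, depending only on those parameters, such that every $f\in\mathcal F-\mathcal F$ satisfies*
$$\|\nabla f\|_\eta^2\le B,\qquad P(\Delta f)^2\le B\|\nabla f\|_\eta^2,\qquad \alpha^{-2}\,\eta|\nabla f|^4\le B\|\nabla f\|_\eta^2 .$$

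*Proof.* If $\mu$ has Poincaré constant $C_\mu$ and $M$ is a median of $|x|$, then $\mu(|x|\ge M+t)\le e^{-t/(3\sqrt{C_\mu})}$ for $t>0$ [11, §3.1]. This applies to both factors of $\eta$, and Markov's inequality bounds their medians in terms of $\kappa$ and the exponents. The claim about moments follows.

The first inequality now follows from $|\nabla\phi(y,v)|\le K_0\langle y\rangle^{1+\tilde q}+\beta|v|$. For the second,
$$P(\Delta f)^2=2\int\operatorname{Var}_{\eta_{\mathcal U}}f(y,\cdot)\,d\nu_{\mathcal Y}\le2C_{\mathcal U}\|\nabla f\|_\eta^2 .$$

For the third, put $F=|\nabla f|^2$. Conditions 4 and 2 of Assumption 2.1 give $|\nabla F|^2\le4\beta^2F$ and $|\nabla_yF|^2\le16L^2\langle y\rangle^{2\tilde q}F$. Variance is subadditive over the factors of a product measure, so
$$\operatorname{Var}_\eta F\le\int\operatorname{Var}_{\eta_{\mathcal U}}F\,d\nu_{\mathcal Y}+\int\operatorname{Var}_{\nu_{\mathcal Y}}F\,d\eta_{\mathcal U}\le(4\beta^2C_{\mathcal U}+16L^2C_{\mathcal Y})\,\eta F.$$
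Finally, $\eta F^2=\operatorname{Var}_\eta F+(\eta F)^2$, and $\eta F$ is bounded by the first inequality. ∎

**Lemma A.3.** *Let $\theta>0$, and let $\mathcal G\subset L^2(P)$ be a fixed finite family with $\theta g\ge-1$ for all $g\in\mathcal G$. Every data-dependent choice $\widehat g\in\mathcal G$ satisfies*
$$\mathbb E\,Z\widehat g\le\theta\,\mathbb E\,P\widehat g^{\,2}+\frac{\log|\mathcal G|}{\theta N}.$$

*Proof.* Since $e^{-x}\le1-x+x^2$ for $x\ge-1$, we have $Pe^{-\theta g}\le\exp(-\theta Pg+\theta^2Pg^2)$. By independence, $X_g=N\theta(Zg-\theta Pg^2)$ satisfies $\mathbb Ee^{X_g}\le1$. Jensen's inequality gives $\mathbb EX_{\widehat g}\le\log\sum_g\mathbb Ee^{X_g}\le\log|\mathcal G|$. ∎

We use Dudley's bound in the following form [15, Cor. 2.2.8]. If a separable process satisfies $\Pr(|X_a-X_b|>x)\le2e^{-x^2/(2d(a,b)^2)}$ for all $a,b$ and $x>0$, then
$$\mathbb E\sup_{d(a,b)\le2\delta}|X_a-X_b|\le c\int_0^\delta\sqrt{\log\mathcal N(s,d)}\,ds,$$
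where $\mathcal N(s,d)$ is the covering number of the index set.

**Lemma A.4.** *Under Assumption 2.1, for every $\delta>0$,*
$$\mathbb E\sup_{\|\phi-\psi\|_w\le2\delta}Z(\ell_\phi-\ell_\psi)\le cA^{q_{\mathcal U}}\sqrt{\frac\kappa N}\int_0^\delta\sqrt{\log\mathcal N(s)}\,ds .$$
*For $\delta\le1$, the integral is at most $c_\gamma\,\delta\sqrt{H(\delta)}$.*

*Proof.* Symmetrization [15, Lem. 2.3.1] replaces $Zg$ by $N^{-1}\sum_i\varepsilon_ig(y_i,v_i,v_i')$, with independent random signs, at the cost of a factor 2. Condition on the data. By Lemma A.1(c) and Hoeffding's inequality, the process
$$X_\phi=(N\,P_NG^2)^{-1/2}\sum_i\varepsilon_i\ell_\phi(y_i,v_i,v_i')$$
satisfies the hypothesis of Dudley's bound for the metric $\|\cdot\|_w$. Apply that bound and use $\mathbb E\sqrt{P_NG^2}\le A^{q_{\mathcal U}}\sqrt{2\kappa}$.

For the last claim, substitute $s=\delta t$. We have $H(\delta t)\le t^{-\gamma}(1+\log_2(1/t))H(\delta)$ for $t\le1$, and the square root of this factor is integrable because $\gamma<2$. ∎

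### A.2. Proof of Proposition 2.2 (slow rate)

Fix $\widetilde\phi\in\mathcal F$. Minimality gives $P\ell_{\widehat\phi}\le P_N\ell_{\widetilde\phi}+Z\ell_{\widehat\phi}$. Since $P\ell_\phi=P\Gamma_\phi$, Lemma A.1(a) yields
$$\frac1{2\beta}\,\mathbb E\,r(\widehat\phi)\le\frac1{2\alpha}\,r(\widetilde\phi)+\mathbb E\,Z\ell_{\widehat\phi}.\tag{A.1}$$
The last term equals $\mathbb E\,Z(\ell_{\widehat\phi}-\ell_{\widetilde\phi})$. Apply Lemma A.4 with $\delta=R$. The integral is at most $c_\gamma R\sqrt{C_{\mathcal F}}$, because $\mathcal N$ is nonincreasing. Take the infimum over $\widetilde\phi$. ∎

### A.3. Proof of Theorem 2.4 (fast rate)

Let $\delta=(C_{\mathcal F}\log N/N)^{1/(2+\gamma)}$. If $N\le2$ or $\delta>1$, the bracket in (2.2) is at least $1/2$, and the bound $r(\widehat\phi)\le2r_*+2B$ from Lemma A.2 suffices. Otherwise $1+1/\delta\le1+\sqrt N\le N$, so
$$H(\delta)\le N\delta^2 .$$
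Fix $\widetilde\phi\in\mathcal F$ with $r(\widetilde\phi)\le r_*+\delta^2$, and set
$$\bar r=\mathbb E\,r(\widehat\phi)+\delta^2<\infty,\qquad \theta=\min\Big\{\frac1{4R},\frac1{48\beta B}\Big\}.$$

**Step 1: rounding.** For $0<s\le1$, partition $\mathcal F$ into at most $e^{H(s)}$ Borel cells of diameter at most $2s$. In each cell, choose a representative whose error $r$ is within $\delta^2$ of the infimum over that cell. These choices do not depend on the data.

Let $\psi_s$ be the representative of the cell containing $\widehat\phi$, and put $f_s=\psi_s-\widetilde\phi$. The potentials $\widetilde\phi$ and $\psi_s$ all have error at most $r(\widehat\phi)+\delta^2$. So if $f$ is the difference of any two of them, then $\mathbb E\|\nabla f\|_\eta^2\le4\bar r$, and Lemma A.2 gives
$$\mathbb E\,P(\Delta f)^2\le4B\bar r,\qquad \alpha^{-2}\,\mathbb E\,\eta|\nabla f|^4\le4B\bar r.\tag{A.2}$$

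By Lemma A.4, $\mathbb E\,Z(\ell_{\widehat\phi}-\ell_{\psi_\delta})\le C\delta\sqrt{H(\delta)/N}\le C\delta^2$. Also $\mathbb E\,Z\Delta\widetilde\phi=0$. Thus (A.1) and (2.3) imply
$$\frac{\bar r}{2\beta}\le\frac{r_*}{2\alpha}+C\delta^2+\mathbb E\,Z\Gamma_{\psi_\delta}+\mathbb E\,Z\Delta f_\delta.\tag{A.3}$$

**Step 2: the nonnegative term.** Let $\widehat g=\min\{\Gamma_{\psi_\delta},\ \alpha^{-1}|\nabla f_\delta(y,v')|^2\}$. Lemma A.1(a) and the inequality $|a+b|^2\le2|a|^2+2|b|^2$ give
$$0\le\Gamma_{\psi_\delta}-\widehat g\le\alpha^{-1}|\nabla\widetilde\phi(y,v')-u|^2 .$$
Hence $Z\Gamma_{\psi_\delta}\le Z\widehat g+r(\widetilde\phi)/\alpha$. The function $\widehat g$ is nonnegative and ranges over at most $e^{H(\delta)}$ fixed functions. Lemma A.3 and (A.2) therefore yield
$$\mathbb E\,Z\Gamma_{\psi_\delta}\le\frac{r_*}\alpha+4\theta B\bar r+C\delta^2.\tag{A.4}$$

**Step 3: the linear term.** We claim that
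$$\mathbb E\,Z\Delta f_\delta\le8\theta B\bar r+C\delta^2.\tag{A.5}$$

*Case $\gamma>0$.* Put $W=w(y,v)^{-1}+w(y,v')^{-1}$, so that $|\Delta f|\le W\|f\|_w$. Let $s=\delta^{\gamma/3}\in[\delta,1]$. Since $s^{-1-\gamma}\le s^{-3}=\delta^{-\gamma}$, we have $H(s)/s\le H(\delta)\le N\delta^2$. With $\chi=\mathbf 1\{W\le1/s\}$, write
$$\Delta f_\delta=\chi\,\Delta f_s+\chi\,\Delta(\psi_\delta-\psi_s)+(1-\chi)\,\Delta f_\delta .$$
We bound the contribution of each term to $\mathbb E\,Z\Delta f_\delta$.

- The first term is bounded by $2R/s$ in absolute value and ranges over at most $e^{H(s)}$ functions. By (A.2) and Lemma A.3 with parameter $\theta s$, it contributes at most $4\theta B\bar r+\delta^2/\theta$.
- The second is bounded by $4$ in absolute value, because $\|\psi_\delta-\psi_s\|_w\le2\delta+2s\le4s$. It ranges over at most $e^{2H(\delta)}$ functions, one for each pair of intersecting cells. By (A.2) and Lemma A.3 with parameter $\theta$, it contributes at most $4\theta B\bar r+2\delta^2/\theta$.
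- The third is bounded by $2RW(1-\chi)$ in absolute value. By the moment bound of Lemma A.2, it contributes at most
$$4R\,P[W(1-\chi)]\le4R\,s^{6/\gamma}\,PW^{1+6/\gamma}\le C\delta^2 .$$

Adding the three bounds gives (A.5).

*Case $\gamma=0$.* Suppose that the convex set $\mathcal F$ contains $k+1$ affinely independent points. Then it contains a $k$-simplex, and comparing volumes gives $\log\mathcal N(s)\ge k\log(1/s)-O(1)$ as $s\to0$. Assumption 2.1(5) forces $k\le C_{\mathcal F}$.

The functions $\Delta(\phi-\widetilde\phi)$, $\phi\in\mathcal F$, therefore span a subspace of $L^2(P)$ of dimension at most $C_{\mathcal F}$. Let $(g_j)$ be an orthonormal basis of it. By Cauchy–Schwarz, almost surely,
$$Z\Delta f_\delta\le\big(P(\Delta f_\delta)^2\big)^{1/2}\Big(\sum_j(Zg_j)^2\Big)^{1/2}\le\theta\,P(\Delta f_\delta)^2+\frac1{4\theta}\sum_j(Zg_j)^2 .$$
The last sum has mean at most $C_{\mathcal F}/N\le\delta^2$. Together with (A.2), this gives (A.5).

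**Step 4: absorption.** Inserting (A.4) and (A.5) into (A.3) gives
$$\frac{\bar r}{2\beta}\le\frac{3r_*}{2\alpha}+12\theta B\bar r+C\delta^2 .$$
Since $12\theta B\le1/(4\beta)$, we conclude that $\bar r\le(6\beta/\alpha)\,r_*+C\delta^2$. ∎

## Appendix B. Proofs for Section 3

*Proof of Theorem 3.2.* Let
$$\xi_\tau(y)=\|\nabla\widehat\phi_\tau(y,\cdot)-T_\tau(y,\cdot)\|_{L^2(\widehat\eta^\tau_{\mathcal U})}.$$
Apply Theorem 2.4, or Proposition 2.2, conditionally on the past. With Jensen's inequality, this gives $\mathbb E\,\widehat\nu^\tau_{\mathcal Y}\xi_\tau\le e_t$ for $\tau\le t$.

For $j\le t$, the measures $\mathcal T_{Y_j}\cdots\mathcal T_{Y_{\tau+1}}\widehat\pi^\tau$, $\tau=0,\dots,j$, lead from $\pi^j$ to $\widehat\pi^j$. By Assumption 3.1, the divergence between the terms with indices $\tau-1$ and $\tau$ is at most $C_0(1-\lambda)^{j-\tau}\xi_\tau(Y_\tau)$. Therefore
$$d_j\le S_j:=C_0\sum_{\tau=1}^j(1-\lambda)^{j-\tau}\,\mathbb E\,\xi_\tau(Y_\tau).$$

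In part 1, $\mathbb E\,\xi_\tau(Y_\tau)=\mathbb E\,\widehat\nu^\tau_{\mathcal Y}\xi_\tau\le e_t$. Sum the geometric series.

In part 2, the bounds on $a$ give $\mathcal A\pi^{\tau-1}\le c_0^{-1}\mathcal A\widehat\pi^{\tau-1}$, and hence $\nu^\tau_{\mathcal Y}\le c_0^{-1}\widehat\nu^\tau_{\mathcal Y}$. Thus $\mathbb E\,\xi_\tau(Y_\tau)\le e_t/c_0$, and we sum as before.

In part 3, $\xi_\tau$ is $2L_{\mathcal Y}$-Lipschitz, so $\mathbb E\,\xi_\tau(Y_\tau)\le e_t+2L_{\mathcal Y}C_D'd_{\tau-1}$. It follows that $S_j\le\varrho S_{j-1}+C_0e_t$. Iterate from $S_0=0$. ∎

## Appendix C. Examples for Remark 2.5

Both examples use convex classes that contain the true potential, and the target conditionals are Gaussian with identity covariance.

**The weight $\langle y\rangle^{-\tilde q}$ does not suffice.** Take $m=n=1$, $\tilde q=4$, $\eta_{\mathcal U}=N(0,1)$, and let $\nu_{\mathcal Y}$ have density $p\propto e^{-|y|^3}$. Since $\int_{|y|}^\infty p\lesssim\langle y\rangle^{-2}p(y)$, integration by parts on each half-line gives $\nu_{\mathcal Y}(f-f(0))^2\lesssim\int|f'|^2\langle y\rangle^{-4}d\nu_{\mathcal Y}$.

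Choose $b_N\asymp(\log N)^{1/3}$ with $\nu_{\mathcal Y}(y>b_N)=1/N$, and let
$$\phi_t(y,u)=\tfrac12u^2+t\,b_N^4(y-b_N)_+\,u,\qquad 0\le t\le1.$$
The corner may be rounded off. Whether the true potential is $\phi_0$ or $\phi_1$, Assumption 2.1 holds uniformly in $N$, with $\gamma=0$, $q_{\mathcal Y}=5$ and $q_{\mathcal U}=2$.

With probability at least $1/4$, no $y_i$ exceeds $b_N$, and on that event the two truths generate the same data. Yet $\|\nabla\phi_1-\nabla\phi_0\|_\eta^2\asymp b_N^4/N$. So every estimator has error of order at least $(\log N)^{4/3}/N$ under one of the two truths, which exceeds (2.2).

**The parameters listed in [1] do not determine $C_{\rm est}$.** Let $\nu_{\mathcal Y}$ be uniform on $(-1,1)$, let $\eta_{\mathcal U}=\nu(\cdot\mid y)=N(0,I_n)$, and take $q_{\mathcal U}=7$. Fix a smooth cutoff $\zeta$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$. Let
$$\phi_b(y,u)=\tfrac12|u|^2+\zeta(|u|/\sqrt n)\,b\cdot u,\qquad |b|\le1.$$
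The Hessians are $I+O(n^{-1/2})$, and $\|\phi_b-\phi_{b'}\|_w\le cn^{-3}|b-b'|$. For large $n$ it follows that
$$\log\mathcal N(s)\le n\log(1+2cn^{-3}/s)\le s^{-1/2}\log2 .$$
We may thus take $C_{\mathcal F}=1$ and $\gamma=1/2$, and keep all the parameters listed in [1] fixed as $n\to\infty$.

Fix $N$, and let $\bar u,\bar v$ be the sample means. With probability tending to one, all $|u_i|$ and $|v_i|$ exceed $\sqrt n/2+1$, and $|\bar u-\bar v|>1$. On this event the empirical objective equals $\frac12|b|^2-b\cdot(\bar u-\bar v)$ plus a constant, so its minimizer has $|b|=1$. Hence $\liminf_{n\to\infty}\mathbb E\,r(\widehat\phi)\ge1$ for every $N$, although $r_*=0$. The constant must therefore involve a further quantity, such as $\kappa$.
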